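\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\title{Non-convergent bifurcation curves and infinitely many solutions of semilinear elliptic equations with critical growth in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $-\Delta u=\lambda f(u)$ in planar domains when $f$ has critical growth in the sense of Trudinger--Moser, and we prove two results. The first classifies the behavior at infinity of the bifurcation curve in the disc. A new type of diagram appears, for instance for $f(u)=e^{u^2-bu^\beta}$ with $b>0$ and $1<\beta<2$. The singular solutions fill a compact set of area exactly $4$ in the $(\log\lambda,u_r(1)^2)$-plane, and the curve accumulates on the entire boundary of this set. Its oscillation is therefore undamped, and there are infinitely many positive solutions \emph{for every $\lambda$ in an open interval}. The second result shows that this multiplicity requires neither symmetry nor topology. For small $b$, it occurs in every smooth bounded domain which is not doubly connected, in particular in every smooth convex domain. The proofs rest on an almost conserved quantity and on a linear theory which is uniform in the number of bubbles.
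\end{abstract}

\section{Introduction}

This paper concerns the problem
\begin{equation}\label{P}
-\Delta u=\lambda f(u),\quad u>0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
where $\Omega\subset\R^2$ is a smooth bounded domain, $\lambda>0$, and
\begin{equation}\label{f}
f\in C^1[0,\infty),\qquad f>0\ \text{ on }[0,\infty).
\end{equation}
We write $g=\log f$. If $\Omega$ is the unit disc $B_1$, all solutions are radial \cite{GNN}. They form the \emph{bifurcation curve} $(\lambda(\alpha),u(r,\alpha))$, where $\alpha=u(0,\alpha)>0$. A \emph{radial singular solution} is a pair $(\lambda,U)$ such that $U\in C^2(0,1]$ solves the equation in $B_1\setminus\{0\}$, $U(1)=0$, and $U(r)\to\infty$ as $r\to0$.

\subsection{Bifurcation diagram for noncritical nonlinearities}

For $f(u)=e^u$ in a ball of dimension $3\le d\le9$, Joseph and Lundgren \cite{JL} found that the curve converges to a singular solution $(\lambda_\infty,U_\infty)$ while oscillating around $\lambda_\infty$. Miyamoto \cite{Mi} and Miyamoto and Naito \cite{MN} extended this picture to general supercritical nonlinearities. Since the curve converges, an unbounded sequence of solutions can exist only at the single value $\lambda_\infty$.

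In the plane the dividing growth is $e^{u^2}$. Atkinson and Peletier \cite{AP} showed that $\lambda(\alpha)\to0$ for $f(u)=e^{u^p}$ with $1\le p<2$. For supercritical growth, Kumagai \cite{Ku} proved that the curve stays away from $\lambda=0$ and accumulates on singular solutions, and that it has infinitely many turning points if $f$ is analytic; see also \cite{MM}. Singular solutions were constructed by Fujishima, Ioku, Ruf and Terraneo \cite{FIRT}. Naimen \cite{Na1,Na2} detected infinitely many bubbles in large solutions and deduced that the curve oscillates. Kikuchi and Kumagai \cite{KK} treated a general class for which $1/q=\lim_{u\to\infty}gg''/(g')^2$ exists. For $1\le q<2$ they proved oscillation around a value $\lambda_\infty$, at which \eqref{P} has infinitely many solutions. They also expect that the Trudinger--Moser threshold separates uniqueness from multiplicity of singular solutions.

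These oscillation results exclude the threshold $q=2$, and each of them gives infinitely many solutions at one value of $\lambda$.

\subsection{Critical nonlinearities in the disc}

At critical growth, lower order terms of $g$ affect even the solvability of the problem \cite{AP,dFR,AdP}. We measure them by
\[
A(u):=g(u)-\tfrac12ug'(u),
\]
and we impose the following conditions.
\begin{enumerate}
\item[(C1)] $g(u)/u^2\to1$ as $u\to\infty$.
\item[(C2)] $|A|\le a$ on $[0,\infty)$ for a nondecreasing function $a$ with $\int_1^\infty a(u)u^{-3}\,du<\infty$.
\end{enumerate}
Since $(g/u^2)'=-2A/u^3$, condition (C2) asks slightly more than bounded variation of $g/u^2$ at infinity. A radial singular solution is determined by $\lambda$ and $U'(1)$, so we may represent all of them by the set
\[
\Sigma:=\{(\log\lambda,\,U'(1)^2):\ (\lambda,U)\text{ is a radial singular solution}\}\subset\R^2 .
\]

\begin{theorem}\label{thm1}
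Let $\Omega=B_1$. Assume \eqref{f}, (C1), (C2), and that $\cA:=\lim_{u\to\infty}(-A(u)/u)$ exists in $[-\infty,\infty]$. Then the following holds as $\alpha\to\infty$.
\begin{enumerate}
\item[(i)] If $\cA\le0$, then $\lambda(\alpha)\to0$.
\item[(ii)] If $0<\cA<\infty$, then $\lambda(\alpha)\to\lambda(\cA)$ and $u(\cdot,\alpha)\to u(\cdot,\cA)$ in $C^2_{\rm loc}(0,1]$.
\item[(iii)] If $\cA=\infty$, then $\Sigma$ is compact and has area $4$. The curve $(\log\lambda(\alpha),u_r(1,\alpha)^2)$ remains bounded, and its set of cluster points is $\partial\Sigma$. In particular,
\[
0<\lambda_-:=\liminf_{\alpha\to\infty}\lambda(\alpha)<\lambda_+:=\limsup_{\alpha\to\infty}\lambda(\alpha)<\infty,
\]
and \eqref{P} has an unbounded sequence of classical solutions for every $\lambda\in(\lambda_-,\lambda_+)$. A radial singular solution exists if and only if $\lambda_-\le\lambda\le\lambda_+$. If $m:=\inf_{[0,\infty)}g'>0$, then $\lambda_+\ge e^{m^2/4}\lambda_-$.
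\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The new case is (iii). Cases (i) and (ii) are close to the analysis in \cite{AP,MM}, and we include them to complete the classification.
\item No oscillation of $f$ is involved. Case (iii) contains the analytic, increasing and logarithmically convex function $f(u)=\exp\{(1+u)^2-(1+u)^{3/2}\}$; see Appendix \ref{app}. We know of no earlier nonlinearity of this kind with infinitely many positive solutions in the disc for an interval of parameters.
\item If $g(u)/u^2\to L\in(0,\infty)$, a rescaling of $u$ shows that the area in (iii) is $4/L$. It shrinks to zero as $L\to\infty$, in agreement with the uniqueness expected in \cite{KK} for supercritical growth.
\end{enumerate}
\end{remark}

\subsection{Application: infinitely many solutions in general domains}

Because the oscillation is undamped, the multiplicity can survive the loss of symmetry. We call a solution $u_0$ of \eqref{P} \emph{nondegenerate} if $-\Delta-\lambda f'(u_0)$ has trivial kernel in $H^1_0(\Omega)$.

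\begin{theorem}\label{thm2}
Let $f_0$ satisfy \eqref{f}, (C1) and $A(u)=o(u)$ as $u\to\infty$. Fix $1<\beta<2$ and put $f_b(u):=f_0(u)e^{-bu^\beta}$. Let $u_0$ be a nondegenerate solution of \eqref{P} with $(\lambda,f)=(\lambda_0,f_0)$. Suppose that there is an open set $D\Subset\Omega$ such that
\[
\nabla u_0\ne0\ \text{ on }\partial D,\qquad \deg(\nabla u_0,D,0)\ne0 .
\]
Then there is $b_*>0$ with the following property. Whenever $0<b<b_*$ and $|\lambda-\lambda_0|<b_*$, problem \eqref{P} with $f=f_b$ has classical solutions $u_k$ such that
\[
\|u_k\|_{L^\infty(\Omega)}\to\infty,\qquad \|\nabla u_k\|_{L^2(\Omega)}\to\infty\qquad\text{as }k\to\infty.
\]
They converge in $C^2_{\rm loc}(\Omega\setminus\{\xi\})$, for some $\xi\in\overline D$, to a solution which tends to infinity at $\xi$.
\end{theorem}

Let $\lambda^*(\Omega)$ be the supremum of those $\lambda$ for which \eqref{P} with $f(u)=e^{u^2}$ is solvable.

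\begin{corollary}\label{cor}
Assume that $\Omega$ is not doubly connected, and let $1<\beta<2$. For every compact set $K\subset(0,\lambda^*(\Omega))$ there is $b_*>0$ such that
\[
-\Delta u=\lambda e^{u^2-bu^\beta}\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega
\]
has infinitely many positive solutions for all $\lambda\in K$ and all $0<b<b_*$.
\end{corollary}

\begin{remark}
\begin{enumerate}
\item Bubbling solutions at critical growth were constructed in \cite{dPMR}, and bubbles were placed on a nonzero profile in \cite{MT,GMNP}. There the number of bubbles is fixed and a parameter tends to a limit. In Theorem \ref{thm2} the whole sequence solves one equation.
\item The proof also applies to $f_0(u)=ue^{u^2}$; see Remark \ref{rem-zero}. Thus energy bounds in simply connected domains, such as those of \cite{HWZ}, can be destroyed by an arbitrarily small lower order term in the exponent.
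\item Theorem \ref{thm2} needs small $b$, whereas Theorem \ref{thm1} has no smallness assumption. We do not treat large $b$ in general domains, and we do not prove that $\partial\Sigma$ is a Jordan curve.
\end{enumerate}
\end{remark}

\begin{remark}[Strategy of the proofs]
In Emden--Fowler variables, a large radial solution bounces along the curve $t=g(y)$, one bounce for each bubble. This picture goes back to \cite{AP,MM}. Informally, a bubble of height $H$ stands on a plateau of height about $-A(H)/H$. If $\cA=\infty$, the plateau is high enough to form the next bubble.

We do not follow the bubbles one by one. Instead, we show that a Pohozaev-type function $I$ has small total variation, however many bubbles there are. Related functions were used in \cite{AP,Ku}. It follows that the singular solutions asymptotically fill a triangle in a rescaled phase plane. Their area is then known exactly, because the flow preserves area. A zero-counting argument, in the spirit of the intersection numbers in \cite{Mi,Na1,KK}, identifies the cluster set.

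For Theorem \ref{thm2} we glue an exact radial solution to $u_0$ in weighted spaces, following the general scheme of \cite{MP}. The linear theory uses only the bound $0\le\lambda r^2f'(u)\le9/4$ in the core, and so it is uniform in the number of bubbles.
\end{remark}

Section \ref{s2} contains the estimates for the radial equation. Theorem \ref{thm1} is proved in Section \ref{s3}. In Section \ref{s4} we select the radial solutions to be glued, and in Section \ref{s5} we prove Theorem \ref{thm2} and Corollary \ref{cor}.

\section{Preliminaries}\label{s2}

In this section we assume \eqref{f}, (C1) and (C2). We may suppose that $a(u)\ge1+\sqrt u$. Since $a(u)\le2u^2\int_u^\infty a(v)v^{-3}dv=o(u^2)$, we have
\begin{equation}\label{gprime}
g'(u)/u\to2\qquad\text{as }u\to\infty .
\end{equation}
We extend $g$ to a $C^1$ function on $\R$ which is constant on $(-\infty,-1]$.

\subsection{The Emden--Fowler equation}

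With $t=\log(4/(\lambda r^2))$ and $y(t)=u(r)$, the radial equation becomes
\begin{equation}\label{ode}
y''+e^{W}=0,\qquad W:=g(y)-t .
\end{equation}
We use the notation
\[
p:=y',\qquad z:=y-tp,\qquad Y:=y/\sqrt t,\qquad P:=p\sqrt t .
\]
Thus $p'=-e^W$ and $z'=te^W$. Every solution is strictly concave, hence bounded above on bounded intervals, hence defined on all of $\R$. We identify a solution with its data $(y,p)\in\R^2$ at a fixed time. The resulting topology and area do not depend on that time, since the Wronskian of the linearized equation is constant.

Let $\cN$ be the open set of solutions for which $p<0$ somewhere. We call the other solutions \emph{admissible}. They form a closed set and satisfy $p>0$. They also satisfy $p(\infty)=0$, since otherwise $W\to\infty$. An admissible solution is \emph{singular} if $y(\infty)=\infty$, and \emph{regular} otherwise. We denote the set of singular solutions by $\cS$. For each $\alpha\in\R$ there is a unique regular solution $y_\alpha$ with $y_\alpha(\infty)=\alpha$. It satisfies
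\begin{equation}\label{volt}
y_\alpha(t)=\alpha-\int_t^\infty(s-t)e^{-s}f(y_\alpha(s))\,ds .
\end{equation}
It depends continuously on $\alpha$, and $y_\alpha'=O(e^{-t})$ as $t\to\infty$, locally uniformly in $\alpha$.

Below, $\bar t$ denotes a large constant which we enlarge finitely many times. The first inequality of the next lemma is of the type used in \cite{AP}.

\begin{lemma}\label{basic}
There are $y_0,\bar t>0$ and a function $\bar p(t)\to0$ such that every admissible solution has the following properties.
\begin{enumerate}
\item[(i)] If $m:=\inf_{v\ge y(t)}g'(v)>0$, then $e^W\le p-\frac m2p^2$ at $t$. In particular, whenever $y\ge y_0$,
\[
yp\le2,\qquad 0<g'(y)e^W\le\tfrac9{16}.
\]
\item[(ii)] For $t\ge\bar t$ we have $W\le0$, $y\le2\sqrt t$ and $p\le\bar p(t)$.
\item[(iii)] $z(t)\to y(\infty)$ as $t\to\infty$. If $y$ is singular, then $\limsup_{t\to\infty}Y=1$ and $\int^\infty p^2\,dt=\infty$.
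\end{enumerate}
\end{lemma}

\begin{proof}
(i) On $[t,\infty)$ we have
\[
\big(e^W+\tfrac m2p^2-p\big)'=(g'(y)-m)\,p\,e^W\ge0 .
\]
Since $p\to0$ and $e^W$ is integrable, the function in parentheses is nonpositive. Hence $p\le2/m$ and $e^W\le1/(2m)$. By \eqref{gprime} we can choose $y_0\ge1$ such that $m\ge y$ and $m\ge\frac89g'(y)$ for $y\ge y_0$.

(ii) If $y\ge y_0$, then $W\le0$ by (i). If $y\le y_0$, then $W\le C-t$. The bound on $y$ now follows from (C1). Given $M\ge y_0$, we integrate $p'=-e^W$ until $y$ reaches $M$, or up to infinity if it never does. With (i), this gives $p(t)\le2/M+e^{-t}\sup_{u\le M}f(u)$. Since $M$ is arbitrary, $p\to0$ uniformly.

(iii) We have $(y/t)'=-z/t^2$ and $y/t\to0$, so $y(t)=t\int_t^\infty z(s)s^{-2}ds$ for $t>0$. Since $z$ is increasing, $z(\infty)=y(\infty)$. By (ii), $\limsup Y\le1$. If this inequality is strict, then $te^W$ is integrable, so $z$ is bounded and $y$ is regular. For a singular solution, the Cauchy--Schwarz inequality then gives $\int_{t_1}^\infty p^2dt\ge\limsup Y^2=1$ for every $t_1>0$.
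\end{proof}

\subsection{An almost conserved quantity}

For $M\ge0$ we put
\[
I_M:=p(z-M)-(y-M)e^W,\qquad I:=I_0=P(Y-P)-ye^W .
\]
Differentiation gives $I_M'=(2t-1-(y-M)g'(y))\,p\,e^W$, that is,
\begin{equation}\label{id}
I_M'=\big(2A(y)+Mg'(y)-2W-1\big)\,p\,e^W .
\end{equation}
The point is that $pe^W=-pp'$ and that $p$ is monotone. We define
\[
\omega(p):=\int_0^ps\,a(6/s)\,ds=36\int_{6/p}^\infty a(u)u^{-3}du .
\]
By (C2), $\omega(p)\to0$ as $p\to0$.

\begin{lemma}\label{var}
Let $\bar t\le t_1<t_2\le\infty$, and let $y$ be a solution with $y>0$ and $p>0$ on $[t_1,t_2)$. Suppose that $y$ is admissible or that $I(t_1)\ge-1$. Then
\begin{equation}\label{varI}
\int_{t_1}^{t_2}|I'|\,dt\le5\,\omega(p(t_1))+\frac{Cp(t_1)}{t_1}\le\e(t_1).
\end{equation}
Here $C$ and $\e$ do not depend on $y$, we have $\e(t)\to0$ as $t\to\infty$, and $\e(t)\le1/16$ for $t\ge\bar t$.
\end{lemma}

\begin{proof}
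Consider first a time $t\ge\bar t$ at which $y,p>0$ and $I\ge-2$. Since $pz\le y^2/(4t)$, we have $ye^W\le y^2/(4t)+2$. By (C1), this forces $y\le2\sqrt t$ and $W\le0$ if $\bar t$ is large. Moreover $P^2\le PY+2$, so $P\le3$ and $yp\le6$.

Thus, if $I\ge-2$ or if $y$ is admissible, we know that $W\le0$ and $y\le2\sqrt t$, and that $yp\le6$ whenever $y\ge y_0$. We estimate \eqref{id} with $M=0$ under these conditions.

If $W\le-3\log t$, we use $a(y)+|W|\le Ct$ and obtain $|I'|\le Cp/t^2$. If $W\ge-3\log t$, then $y\ge\sqrt t/2\ge y_0$ and $|W|\le\sqrt y\le a(y)$, so
\[
|I'|\le5a(y)\,p\,e^W\le-5a(6/p)\,p\,p' .
\]
Since $p$ decreases, integration gives the first inequality in \eqref{varI}. We define $\e(t)$ by replacing $p(t)$ with $\max\{\bar p(t),3/\sqrt t\}$, and we enlarge $\bar t$ so that $\e\le1/16$. If $I(t_1)\ge-1$, the estimate shows that $I$ cannot reach $-2$. It therefore holds on the whole interval.
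\end{proof}

\begin{lemma}\label{trap}
\begin{enumerate}
\item[(i)] For an admissible solution with $y(\infty)>0$, the limit $I(\infty)$ exists and equals $I_M(\infty)$ for every $M$. It is zero if $y$ is regular, and nonnegative if $y$ is singular.
\item[(ii)] If $y>0$, $p>0$ and $I>\e(t)$ at some time $t\ge\bar t$, then $y$ is an interior point of $\cS$. Consequently, $I(\infty)=0$ for every $y\in\cS\cap\partial\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The regular case follows from $p,e^W=O(e^{-t})$. Let $y$ be singular. The limit exists by Lemma \ref{var}, and $I_M-I=M(e^W-p)\to0$ by Lemma \ref{basic}. For large $t$ we have $z>0$, so $I\ge-2\sqrt t\,e^W$. Since $e^W$ is integrable, $\liminf\sqrt t\,e^W=0$.

(ii) By Lemma \ref{var}, $I$ stays above a positive constant as long as $p>0$. At a first zero of $p$ we would have $I=-ye^W<0$. Hence $y$ is admissible and $I(\infty)>0$, so $y$ is singular by (i). The hypothesis is an open condition. It holds for large $t$ for every singular solution with $I(\infty)>0$.
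\end{proof}

\subsection{Counting the bubbles}

We count bubbles through the zeros of
\[
Q:=2yp-1=(y^2-t)' .
\]
Note that, by (C1),
\begin{equation}\label{small}
ye^W\le e^{-t/30}\qquad\text{if }t\ge\bar t,\ y>0\text{ and }Y^2\le9/10 .
\end{equation}

\begin{lemma}\label{zeros}
\begin{enumerate}
\item[(i)] Suppose that $p>0$, $Q=0$ and $|I|\le1/8$ at a time $t\ge\bar t$. Then one of the following holds:
\[
\text{\rm(a)}\quad Q'>0\ \text{ and }\ Y^2\le9/10;\qquad\qquad\text{\rm(b)}\quad Q'<0\ \text{ and }\ z\ge\sqrt t/3 .
\]
\item[(ii)] If $y$ is singular and $I(\infty)\le1/8$, then $Q$ has arbitrarily large zeros.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) At such a zero, $y>0$, $p=1/(2y)$, and
\[
I=\frac12-\frac1{4Y^2}-ye^W,\qquad Q'=2\Big(\frac1{4y^2}-ye^W\Big).
\]
If $Y^2\le9/10$, then $Q'>0$ by \eqref{small}. Otherwise $ye^W\ge\frac12-\frac5{18}-\frac18=\frac7{72}$. Then $Q'<0$, and $z=\sqrt t\,(Y-\frac1{2Y})\ge\sqrt t/3$.

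(ii) Suppose that $Q$ has a fixed sign for large $t$. By Lemma \ref{basic}, there are $t_k\to\infty$ with $Y(t_k)\to1$. If $Q>0$, then $y^2\ge t-C$. If $Q<0$, then $y^2-t\ge y(t_k)^2-t_k=o(t_k)$ on $[t_k/2,t_k]$. Since $\limsup Y=1$, in both cases $Y\to1$ uniformly on $[t_k/2,t_k]$.

The concave functions $y(t_ks)/\sqrt{t_k}$ thus converge to $\sqrt s$ on $[1/2,1]$, and their derivatives converge locally uniformly in the interior. Hence $P(Y-P)\to1/4$ uniformly on $[0.6t_k,0.9t_k]$. The integral of $ye^W$ over this interval is at most $2\sqrt{t_k}\,p(t_k/2)=o(t_k)$. It follows that $I(\infty)=1/4$, a contradiction.
\end{proof}

\section{Singular solutions and proof of Theorem \ref{thm1}}\label{s3}

We now assume in addition that $\cA$ exists. A \emph{cluster point} means a limit of solutions $y_{\alpha_n}$ with $\alpha_n\to\infty$. Every cluster point is admissible.

\subsection{The height of the cluster points}

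\begin{lemma}\label{lower}
Let $0<M<\cA$. There are $M'$ and $t_M\ge\bar t$ such that $y(t_M)\ge z(t_M)\ge M$ for every admissible solution with $y(\infty)>M'$.
\end{lemma}

\begin{proof}
Fix $L\in(M,\cA)$. By \eqref{gprime}, there are $c>0$ and $M'>L$ such that $2A(u)+Lg'(u)\le-cu$ for $u\ge M'$. Let $t$ be large and $y(t)\ge M'$. If $W\ge-3\log t$, then $y\ge\sqrt t/2$, and \eqref{id} gives $I_L'\le0$. Otherwise $I_L'\le2|W|pe^W\le Cp/t^2$. Since $I_L(\infty)\ge0$, we obtain
\[
p(z-L)\ge I_L\ge-Cp/t,\qquad\text{so that}\qquad z\ge L-C/t .
\]
If $t_M$ is large and $y(t_M)\ge M'$, this proves the claim. If $y(t_M)<M'$, we apply it at the later time when $y=M'$. Before that time $z'\le Cte^{-t}$, and hence
\[
z(t_M)\ge L-\frac C{t_M}-C\int_{t_M}^\infty te^{-t}dt\ge M.\qedhere
\]
\end{proof}

\begin{lemma}\label{upper}
Let $M>\max\{\cA,0\}$. Then every cluster point satisfies $y(\infty)\le M$.
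\end{lemma}

\begin{proof}
Choose $M'>M$ such that $2A(u)+Mg'(u)\ge1$ for $u\ge M'$. For a regular solution we have $I_M'\ge0$ wherever $t\ge\bar t$ and $y\ge M'$. Since $I_M(\infty)=0$, at all such points
\begin{equation}\label{up}
z-M\le ye^W/p .
\end{equation}
Let $y_n:=y_{\alpha_n}\to y$. If $y$ is singular, it inherits \eqref{up} for large $t$. Since $z\to\infty$, we get $-p'/p\ge1/y\ge1/(2\sqrt t)$ for large $t$. Then $p$ is integrable, which is absurd.

Hence $y(\infty)=\alpha_0<\infty$. Let $t_n$ be the time at which $y_n=\max\{M',\alpha_0+1\}$. Then $t_n\to\infty$, and $0\le z_n'\le Cte^{-t}$ on $[0,t_n]$. Thus $z_n(t_n)\to\alpha_0$, and so $t_np_n(t_n)\ge1/2$ for large $n$. Now \eqref{up} gives $z_n(t_n)-M\le Ct_ne^{-t_n}\to0$.
\end{proof}

\subsection{The set of singular solutions}

\begin{proposition}\label{area}
Let $\cA=\infty$. Then $\cS$ is compact and has area $1/2$. The family $\{y_\alpha:\alpha\ge1\}$ is relatively compact, and its set of cluster points is $\partial\cS$.
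\end{proposition}

\begin{proof}
\textbf{(Step 1).} We prove compactness. By Lemma \ref{lower} with $M=1$ and by Lemma \ref{basic}, admissible solutions with large $y(\infty)$ have bounded data at a fixed time. A limit of singular solutions, or a cluster point, is admissible and satisfies $y(t_M)\ge M$ for every $M$. It is therefore singular. Thus $\cS$ is compact. A cluster point is a limit of solutions outside $\cS$, so it belongs to $\partial\cS$.

\textbf{(Step 2).} We compute the area at a large time $t$, in the coordinates $(Y,P)$. Note that $dY\,dP=dy\,dp$. By Lemma \ref{lower}, all singular solutions satisfy $z>0$ after a common time. They also satisfy $W\le0$. Hence, given $\eta>0$, for large $t$ we have
\[
\cS\subset\{0<P<Y<1+\eta\}.
\]
On the other hand, $ye^W\to0$ uniformly on $\{0<Y<1-\eta\}$ as $t\to\infty$. By Lemma \ref{trap}, for large $t$,
\[
\cS\supset\{0<P<Y<1-\eta,\ P(Y-P)>\eta\}.
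\]
The area of $\cS$ does not depend on $t$, and the areas of both sets tend to $1/2$ as $\eta\to0$.

\textbf{(Step 3).} Let $y_*\in\partial\cS$. We show that it is a cluster point. By Lemmata \ref{trap} and \ref{zeros}, we can choose $t_0\ge\bar t$ at which $y_*$ satisfies
\[
y>0,\qquad p>0,\qquad|I|<1/16,\qquad Q\ne0 .
\]
Let $\mathcal U$ be any disc around $y_*$, in the plane of data at $t_0$, on which these conditions hold. By Lemma \ref{var}, every solution in $\mathcal U$ satisfies $|I|\le1/8$ after $t_0$ as long as $p>0$. The zeros of $Q$ in that range are therefore simple.

For $y\in\mathcal U\cap\cN$, let $t_e>t_0$ be the zero of $p$, and let $n(y)$ be the number of zeros of $Q$ in $[t_0,t_e]$. The time $t_e$ is continuous in $y$, and $Q$ does not vanish at $t_0$ or $t_e$. Hence $n$ is locally constant on $\mathcal U\cap\cN$. By Lemma \ref{zeros}\,(ii), $n(y)\to\infty$ when $y$ approaches a point of $\mathcal U\cap\cS$.

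Suppose that $\mathcal U$ contains no regular solution. Since $y_*\in\partial\cS$, it contains a point of $\cN$. We follow the segment from this point to $y_*$, up to its first point outside $\cN$. That point is singular, while $n$ is constant before it. This is a contradiction.

Shrinking $\mathcal U$, we find $y_{\alpha_n}\to y_*$. Since $\liminf\alpha_n\ge y_*(t)$ for every $t$, we have $\alpha_n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
A solution of \eqref{ode} has at most one zero $T$ with $p(T)>0$. The solutions having such a zero form an open set $\mathcal O$, which contains $\cS$ and every $y_\alpha$ with $\alpha>0$. The corresponding solution in the disc has
\[
\lambda=4e^{-T},\qquad u_r(1)=-2p(T).
\]

(i) If $\lambda(\alpha_n)$ stayed away from zero, then $y_{\alpha_n}(t_1)\ge0$ for a fixed $t_1\ge\bar t$. By Lemma \ref{basic}, there would be a cluster point with $y(\infty)>0$. This contradicts Lemma \ref{upper}.

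(ii) By Lemmata \ref{lower} and \ref{basic}, the solutions $y_\alpha$ with large $\alpha$ form a relatively compact family. By Lemmata \ref{lower} and \ref{upper}, its only cluster point is $y_{\cA}$.

(iii) The map $(T,p(T))\mapsto(y(t),p(t))$ is a $C^1$ diffeomorphism from $\R\times(0,\infty)$ onto $\mathcal O$. Its Jacobian is a Wronskian, and evaluating this at $t=T$ shows that its modulus is $p(T)$. Since
\[
|d\log\lambda\wedge d(u_r(1)^2)|=8p(T)\,|dT\wedge dp(T)|,
\]
Proposition \ref{area} shows that $\Sigma$ is compact, has area $4$, and that $\partial\Sigma$ is the cluster set.

The extreme values of the first coordinate on $\Sigma$ are attained on $\partial\Sigma$. They are thus $\log\lambda_\pm$, and they differ because $\Sigma$ has positive area. By continuity, $\lambda(\alpha)$ takes each value in $(\lambda_-,\lambda_+)$ for arbitrarily large $\alpha$. Every value in $[\lambda_-,\lambda_+]$ is a cluster value of $\lambda(\alpha)$, and so it admits a singular solution. No other value does.

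Finally, if $m>0$, Lemma \ref{basic}\,(i) gives $p(T)\le2/m$. Hence $4\le16m^{-2}\log(\lambda_+/\lambda_-)$.
\end{proof}

\section{Large radial solutions close to a bounded one}\label{s4}

From now on $f=f_b$ is as in Theorem \ref{thm2}, with $0<b\le1$. We extend it to $\R$ by $g_b(u)=g_0(u)-bu_+^\beta$. Condition (C2) holds with
\[
a(u)=a_0(u)+bu^\beta,
\]
where $a_0\ge1+\sqrt u$ is nondecreasing and $a_0(u)=o(u)$. Also $\cA=\infty$ for each $b$. The limits in (C1) and \eqref{gprime} are uniform in $b$, so the constants of Section \ref{s2} and the functions $\bar p,\e$ can be chosen independently of $b$. Moreover,
\begin{equation}\label{omb}
\omega(p)\le p\,\omega_0(p)+Cb\,p^{2-\beta},
\end{equation}
where $\omega_0$ is independent of $b$ and $\omega_0(p)\to0$ as $p\to0$. We write $p_\alpha,z_\alpha,Q_\alpha$ for the functions associated with $y_\alpha$.

\begin{proposition}\label{arcs}
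Let $0<h_1<h_2$. For every large $t_0$ there is $b_0(t_0)\in(0,1/t_0)$ such that the following holds for $0<b<b_0(t_0)$. There are compact intervals $J_k$ with $\min J_k\to\infty$ such that
\[
h=h(\alpha):=z_\alpha(t_0)
\]
maps $J_k$ onto $[h_1,h_2]$ and its endpoints onto $\{h_1,h_2\}$. For $\alpha\in J_k$ and each fixed $t'$, we have
\begin{equation}\label{close}
y_\alpha(t_0)\le h_2+1,\qquad\sup_{[t',t_0]}\big(|y_\alpha-y_h|+|p_\alpha-p_h|\big)\le\frac{C(t')}{t_0},
\end{equation}
where $C(t')$ does not depend on $t_0,b,k,\alpha$.
\end{proposition}

\begin{proof}
\textbf{(Step 1).} We claim that, at time $t_0$, a regular solution satisfies
\begin{equation}\label{claim}
z\ge h_1,\quad Q\le0,\quad Y^2\le9/10\qquad\Longrightarrow\qquad p\le t_0^{-2}.
\end{equation}
Indeed, the hypotheses give $y>0$ and $t_0p^2\le yp\le1/2$. Since $I(\infty)=0$, estimates \eqref{varI}, \eqref{small} and \eqref{omb} yield
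\[
h_1p\le I+ye^W\le5p\,\omega_0(p)+Cb\,p^{2-\beta}+Cp/t_0+e^{-t_0/30}.
\]
If $t_0$ is large and $p>t_0^{-2}$, we deduce
\[
h_1/2\le Cb\,t_0^{2(\beta-1)}+t_0^2e^{-t_0/30}.
\]
This is false for large $t_0$ and $b<b_0(t_0)$, with a suitable $b_0(t_0)$.

\textbf{(Step 2).} Let $n(\alpha)$ be the number of zeros of $Q_\alpha$ in $(t_0,\infty)$. At a zero in $[t_0,\infty)$ we have $y>0$, so $|I|\le1/16$ by Lemma \ref{var}. Hence the zero is simple. Also $Q_\alpha\to-1$ as $t\to\infty$, locally uniformly in $\alpha$. This has three consequences.
\begin{itemize}
\item Near any $\alpha$, the function $n$ takes only the values $n(\alpha)$ and $n(\alpha)+1$.
\item It is constant near $\alpha$ unless $Q_\alpha(t_0)=0$.
\item The number $n(\alpha)$ is even exactly when $Q_\alpha<0$ immediately to the right of $t_0$.
\end{itemize}
By Proposition \ref{area} and Lemmata \ref{trap} and \ref{zeros}, $Q$ has infinitely many simple zeros at each cluster point. Hence $n(\alpha)\to\infty$ as $\alpha\to\infty$.

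For $2k>n(1)$ we put
\[
\alpha'':=\inf\{\alpha\ge1:n(\alpha)>2k\},\qquad\alpha':=\max\{\alpha\in[1,\alpha'']:n(\alpha)<2k\}.
\]
Then $n(\alpha')=2k-1$ and $n=2k$ on $(\alpha',\alpha'']$, and $Q_\alpha(t_0)$ vanishes at both endpoints. By parity, $Q_\alpha(t_0)\le0$ on $[\alpha',\alpha'']$. For the same reason, the zero at $t_0$ is of type (a) for $\alpha'$ and of type (b) for $\alpha''$, in the sense of Lemma \ref{zeros}. Since $n$ is locally bounded, $\alpha'\to\infty$ as $k\to\infty$.

We have $h(\alpha'')\ge\sqrt{t_0}/3>h_2$. At $\alpha'$ we have $p=1/(2y)\ge1/(2\sqrt{t_0})$, so \eqref{claim} shows that $h(\alpha')<h_1$. We can thus choose $J_k\subset[\alpha',\alpha'']$ with the stated mapping properties.

\textbf{(Step 3).} Let $\alpha\in J_k$. At $t_0$ we have $t_0p^2\le1/2$, and hence $y\le h_2+\sqrt{t_0/2}$. Thus \eqref{claim} applies, and $p_\alpha(t_0)\le t_0^{-2}$. This gives the first part of \eqref{close}. For $t\le t_0$,
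\[
y_\alpha(t)=h+t\,p_\alpha(t_0)-\int_t^{t_0}(s-t)e^{-s}f(y_\alpha(s))\,ds .
\]
We compare this formula and its derivative with \eqref{volt} for $y_h$. Since $f$ is bounded and Lipschitz on $(-\infty,h_2+1]$, uniformly in $b$, Gronwall's inequality gives the second part of \eqref{close}.
\end{proof}

\section{Gluing and proof of Theorem \ref{thm2}}\label{s5}

Fix $\delta>0$ such that $B_{2\delta}(\xi)\Subset\Omega$ for all $\xi\in\overline D$. For $\xi\in\overline D$, let $r=|x-\xi|$. Let $\zeta=\zeta(r)$ be a fixed smooth cutoff function which equals $1$ for $r\le\delta$ and is supported in $\{r<2\delta\}$. We put
\[
L_0:=-\Delta-\lambda_0f_0'(u_0),\qquad\Pi_c:=\zeta\,\big(c_0+c'\cdot(x-\xi)\big)\quad\text{for }c=(c_0,c')\in\R\times\R^2 .
\]

\subsection{A uniform linear estimate}

Let $\cX\subset H^2(\Omega)\cap H^1_0(\Omega)$ and $\cY\subset L^2(\Omega)$ be the spaces defined by the norms
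\[
\|\psi\|_{\cX}:=\|r^{-9/4}\psi\|_{L^2}+\|r^{-5/4}\nabla\psi\|_{L^2}+\|r^{-1/4}\nabla^2\psi\|_{L^2},\qquad\|F\|_{\cY}:=\|r^{-1/4}F\|_{L^2}.
\]
We have $L^\infty(\Omega)\subset\cY$. The Sobolev inequality on dyadic annuli gives
\begin{equation}\label{sob}
|\psi|\le Cr^{5/4}\|\psi\|_{\cX}.
\end{equation}

\begin{lemma}\label{lin}
There are $r_1,C>0$, independent of $\xi\in\overline D$, with the following property. Let $V$ be measurable and supported in $\{r\le r_1\}$, with $0\le V\le9/4$. Then
\[
\mathcal L(\psi,c):=L_0(\psi+\Pi_c)-r^{-2}V\psi
\]
is an isomorphism from $\cX\times\R^3$ onto $\cY$, and $\|\mathcal L^{-1}\|\le C$.
\end{lemma}

\begin{proof}
\textbf{(Step 1).} We first work in $\R^2$, with the same norms. Write $\psi=r^{5/4}\phi(\tau,\theta)$, where $\tau=\log r$. Then $\|\psi\|_{\cX}$ is equivalent to $\|\phi\|_{H^2(\R\times S^1)}$, and
\[
\|\Delta\psi+r^{-2}V\psi\|_{\cY}=\big\|(\partial_\tau+\tfrac54)^2\phi+\partial_\theta^2\phi+V\phi\big\|_{L^2(\R\times S^1)}.
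\]
For a constant potential $V\equiv\kappa$, the symbol at $(\eta,j)\in\R\times\mathbb Z$ has squared modulus
\[
\big(\tfrac{25}{16}+\kappa-j^2\big)^2+2\eta^2\big(\tfrac{25}{16}-\kappa+j^2\big)+\eta^4 .
\]
For $\kappa=0$ and for $\kappa=9/8$, this is bounded below by a positive multiple of $(1+\eta^2+j^2)^2$. In both cases the operator is an isomorphism from $H^2$ onto $L^2$. For $\kappa=9/8$ the modulus is at least $21/16$, whereas $|V-9/8|\le18/16$. Therefore
\begin{equation}\label{hardy}
\|\psi\|_{\cX}\le C\|\Delta\psi+r^{-2}V\psi\|_{\cY}
\end{equation}
for all $\psi$ with $\|\psi\|_{\cX}<\infty$, with an absolute constant $C$.

\textbf{(Step 2).} Let $V=0$. Then $\mathcal L$ is injective, by nondegeneracy and \eqref{sob}. Given $F\in\cY$, let $\chi\in H^2\cap H^1_0$ solve $L_0\chi=F$. Then $\Delta\chi\in\cY$. Step 1 with $\kappa=0$ provides $\psi_1$ with finite $\cX$-norm and $\Delta\psi_1=\Delta\chi$ in $\Omega\setminus\{\xi\}$. The bounded function $\chi-\psi_1$ is harmonic in $\Omega$. Subtracting its first order Taylor polynomial at $\xi$, we find $c$ such that $\chi-\Pi_c\in\cX$. Thus $\mathcal L$ is surjective.

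\textbf{(Step 3).} By the method of continuity applied to $sV$, $0\le s\le1$, it remains to prove a uniform a priori estimate. Suppose that it fails. Then there are $\xi_n$, potentials $V_n$ supported in discs of radii $\rho_n\to0$, and $(\psi_n,c_n)$ of norm one with $\|\mathcal L_n(\psi_n,c_n)\|_{\cY}\to0$. We may assume that $\xi_n$ and $c_n$ converge.

We have $\|r^{-2}V_n\psi_n\|_{L^2}\le C\rho_n^{1/4}$. By nondegeneracy, $\psi_n+\Pi_{c_n}\to0$ in $H^2(\Omega)$, and hence uniformly. By \eqref{sob}, the limit $c$ of $c_n$ satisfies $|\Pi_c|\le Cr^{5/4}$, so $c=0$. Consequently $\psi_n\to0$ in $H^2(\Omega)$, and
\[
\|\Delta(\zeta\psi_n)+r^{-2}V_n\zeta\psi_n\|_{\cY}\to0 .
\]
Now \eqref{hardy} gives $\|\psi_n\|_{\cX}\to0$, a contradiction.
\end{proof}

\subsection{The nonlinear problem}

\begin{proof}[Proof of Theorem \ref{thm2}]
Choose $0<h_1<\min_{\overline D}u_0$ and $h_2>\max u_0$. Let $t_0$ be large, and let $b_*:=b_0(t_0)$ be given by Proposition \ref{arcs}. We take
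\[
0<b<b_*,\qquad|\lambda-\lambda_0|<b_*,\qquad\alpha\in J_k,\qquad\xi\in\overline D .
\]
Below, $o(1)$ tends to zero as $t_0\to\infty$, uniformly in $b,\lambda,k,\alpha,\xi$. The constants $C$ are uniform in the same sense.

\textbf{(Step 1).} We set up the equation. Let $h=h(\alpha)$, and define
\[
U_\alpha:=y_\alpha\Big(\log\frac4{\lambda r^2}\Big),\qquad U_h:=y_h\Big(\log\frac4{\lambda r^2}\Big),\qquad\Theta:=\zeta\,(U_\alpha-U_h).
\]
Both $U_\alpha$ and $U_h$ are classical solutions of $-\Delta U=\lambda f(U)$ in $\R^2$. Let $r_0=o(1)$ be the radius corresponding to $t=t_0$. By \eqref{close} and Lemma \ref{basic},
\begin{equation}\label{theta}
|\Theta|+|\Delta\Theta|=o(1)\ \text{ for }r\ge r_0,\qquad h_1\le U_\alpha\le C|\log r|^{1/2}\ \text{ for }r\le r_0 .
\end{equation}
Put $y_1:=\max\{y_0,h_2\}+2$. We define $V:=\lambda r^2f'(U_\alpha)$ where $U_\alpha\ge y_1$, and $V:=0$ elsewhere. Then $V$ is supported in $\{r\le r_0\}$. Since $\lambda r^2f'(U_\alpha)=4g'(y)e^W$, Lemma \ref{basic}\,(i) gives $0\le V\le9/4$. Thus Lemma \ref{lin} applies.

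Let
\[
d=d(\alpha,\xi):=\big(u_0(\xi)-h(\alpha),\ \nabla u_0(\xi)\big)\in\R^3 .
\]
For $(\psi,c)\in\cX\times\R^3$ we put
\[
v:=u_0-\Pi_d+\psi,\qquad\hat v:=u_0+\psi+\Pi_c=v+\Pi_{d+c},
\]
and we consider the equation
\begin{equation}\label{proj}
-\Delta\hat v-\lambda f(\hat v)=\Delta\Theta+\lambda f(v+\Theta)-\lambda f(v).
\end{equation}
If \eqref{proj} holds and $d+c=0$, then $u:=v+\Theta$ solves $-\Delta u=\lambda f(u)$.

\textbf{(Step 2).} We solve \eqref{proj}. With $\chi=\psi+\Pi_c$, it reads $\mathcal L(\psi,c)=N_1+N_2$, where
\begin{align*}
N_1&:=\lambda f(u_0+\chi)-\lambda_0f_0(u_0)-\lambda_0f_0'(u_0)\chi,\\
N_2&:=\Delta\Theta+\lambda f(v+\Theta)-\lambda f(v)-r^{-2}V\psi .
\end{align*}
We work in the closed ball of radius $\varrho\le1$ in $\cX\times\R^3$. We have $\|\chi\|_{L^\infty}\le C\|(\psi,c)\|$, and $f_b\to f_0$ in $C^1_{\rm loc}(\R)$ as $b\to0$. Hence $\|N_1(0)\|_{\cY}=o(1)$. The Lipschitz constant of $N_1$ is arbitrarily small if $\varrho$ is small and $t_0$ is large.

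We turn to $N_2$, which depends pointwise on $\psi$. In $\{r\ge r_0\}$, \eqref{theta} shows that $N_2(0)$ and $\partial N_2/\partial\psi$ are uniformly $o(1)$. In $\{r\le r_0\}$ we write
\[
v=U_h+\eta,\qquad\eta=\eta_0+\psi,\qquad\eta_0:=u_0-\Pi_d-U_h .
\]
The choice of $d$ gives $|\eta_0|\le Cr^2$, and so $|\eta|\le Cr^{5/4}$. Moreover,
\begin{align*}
N_2&=\lambda[f(U_\alpha+\eta)-f(U_\alpha)]-\lambda[f(U_h+\eta)-f(U_h)]-r^{-2}V\psi,\\
\partial N_2/\partial\psi&=\lambda f'(U_\alpha+\eta)-r^{-2}V-\lambda f'(U_h+\eta).
\end{align*}
Where $U_\alpha<y_1$, this derivative is bounded. Where $U_\alpha\ge y_1$, we have $U_\alpha|\eta|=o(1)$ by \eqref{theta}. By \eqref{gprime} and the continuity of $g'$, it follows there that
\[
\frac{f'(U_\alpha+\eta)}{f'(U_\alpha)}=\frac{g'(U_\alpha+\eta)}{g'(U_\alpha)}\,e^{g(U_\alpha+\eta)-g(U_\alpha)}=1+o(1).
\]
Thus $|\partial N_2/\partial\psi|\le o(1)\,r^{-2}$ in $\{r\le r_0\}$. The same bounds give $|N_2(0)|\le Cr^{-2}|\eta_0|\le C$ there. Since $\|r^{-2}\psi\|_{\cY}\le\|\psi\|_{\cX}$, we conclude that $\|N_2(0)\|_{\cY}$ and the Lipschitz constant of $N_2$ are $o(1)$.

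We fix $\varrho$ small. For large $t_0$, the map $\mathcal L^{-1}(N_1+N_2)$ is a contraction of the ball. Hence \eqref{proj} has a unique solution $(\psi,c)$ in the ball, and $\|(\psi,c)\|=o(1)$.

The function $c=c(\alpha,\xi)$ is continuous on $J_k\times\overline D$. Indeed, along a convergent sequence of parameters, a subsequence of the solutions converges weakly in $H^2(\Omega)\times\R^3$, and the first components converge uniformly. The limit solves \eqref{proj}, and it lies in the ball by lower semicontinuity. Uniqueness identifies it.

\textbf{(Step 3).} We solve $d+c=0$. On the boundary of $J_k\times\overline D$, either $h(\alpha)\in\{h_1,h_2\}$ or $\xi\in\partial D$. So $|d|$ is bounded below there by a positive constant independent of $t_0$ and $k$. We now fix $t_0$ so large that $|c|$ is smaller than this constant.

Then $d+c$ is homotopic, without zeros on the boundary, to $d$. In turn, $d$ is homotopic to $(\frac12(h_1+h_2)-h(\alpha),\nabla u_0(\xi))$. This product map has degree $\pm\deg(\nabla u_0,D,0)\ne0$. Hence $d+c$ has a zero $(\alpha_k,\xi_k)$.

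The corresponding function $u_k=v+\Theta\in H^2\cap H^1_0$ solves the equation. It is classical by elliptic regularity and positive by the maximum principle. Also $u_k(\xi_k)=\alpha_k\to\infty$.

Finally, we keep $b$ and $\lambda$ fixed and pass to a subsequence. Then $\xi_k\to\xi$ and, by Proposition \ref{area}, $y_{\alpha_k}$ converges to a singular solution of \eqref{ode}. Let $U_*$ be the corresponding radial function centered at $\xi$. The functions $u_k-\zeta U_{\alpha_k}$ are bounded in $H^2(\Omega)$. By elliptic regularity, a further subsequence of $u_k$ converges in $C^2_{\rm loc}(\Omega\setminus\{\xi\})$ to a solution $u_*$ with $u_*-\zeta U_*\in H^2(\Omega)$. Thus $u_*\to\infty$ at $\xi$. By Lemma \ref{basic}\,(iii), $\nabla u_*\notin L^2(\Omega)$, and Fatou's lemma gives $\|\nabla u_k\|_{L^2}\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The function $f_0(u)=e^{u^2}$ is positive, nondecreasing and strictly convex on $[0,\infty)$, and $A\equiv0$. For such a nonlinearity and $0<\lambda_0<\lambda^*(\Omega)$, the minimal solution $u_0$ exists and the first eigenvalue of $L_0$ is positive \cite{CR}.

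Let $D=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>\sigma\}$ with $\sigma$ small. By Hopf's lemma, $\nabla u_0$ points strictly into $D$ on $\partial D$. By the Poincar\'e--Hopf theorem, $\deg(\nabla u_0,D,0)$ is the Euler characteristic of $\Omega$, which vanishes only if $\Omega$ is doubly connected. We apply Theorem \ref{thm2} and cover $K$ by finitely many of the resulting intervals.
\end{proof}

\begin{remark}\label{rem-zero}
Theorem \ref{thm2} remains true if $f_0(0)=0$ and $f_0>0$ on $(0,\infty)$. For small $\delta$, the functions $U_\alpha$ and $U_h$ exceed $h_1/2$ on $B_{2\delta}(\xi)$. They may therefore be constructed from a positive modification of $f_0$ on $[0,h_1/2]$. In \eqref{proj} we use any $C^1$ extension of $f_0$ to $\R$. The solution is positive because, away from $\xi_k$, it is $C^1$-close to $u_0$, and $\partial_\nu u_0<0$ on $\partial\Omega$.
\end{remark}

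\appendix
\section{Examples of nonlinearities}\label{app}

Each of the following satisfies \eqref{f}, (C1) and (C2).
\begin{enumerate}
\item[(i)] Let $g(u)=u^2-b(1+u)^\beta+\kappa\log(1+u)$, with $b\ne0$, $0<\beta<2$ and $\kappa\in\R$. Then $A(u)\sim-b(1-\beta/2)u^\beta$. Case (i) of Theorem \ref{thm1} occurs if $b<0$ or $\beta<1$. Case (ii) occurs, with $\cA=b/2$, if $b>0$ and $\beta=1$. Case (iii) occurs if $b>0$ and $\beta>1$.
\item[(ii)] Let $g(u)=(1+u)^2-(1+u)^{3/2}$. Then $g$ is convex, $g'\ge1/2$ and $A(u)\sim-u^{3/2}/4$. Case (iii) occurs, and $\lambda_+\ge e^{1/16}\lambda_-$.
\item[(iii)] Let $g(u)=u^2\big(1-1/\log(e^2+u)\big)$. Then $A(u)\sim-u^2/(2\log^2u)$, and case (iii) occurs.
\end{enumerate}

\end{document}
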